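\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\F}{\mathbf F}
\newcommand{\Zp}{\Z_{(p)}}\newcommand{\A}{\mathbf A}\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathbf L}\newcommand{\Gm}{\mathbf G_m}\newcommand{\T}{\mathsf T}
\newcommand{\KGL}{\mathrm{KGL}}\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\MGL}{\mathrm{MGL}}\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\HZ}{\mathrm H\Z}\newcommand{\cK}{\mathcal K}\newcommand{\cZ}{\mathcal Z}
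\newcommand{\rM}{\widetilde M}\newcommand{\bc}{\bar c}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Th}{Th}\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spe}{sp}

\begin{document}
\begin{center}
{\Large\bfseries Optimal Denominators in Higher Riemann--Roch\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the optimal multiplier in the integral Riemann--Roch formula
for higher algebraic $K$-theory. For a projective morphism of relative
dimension $d$ between smooth quasi-projective schemes over a field, the
formula for the $n$th Chern class on $K_s$, $s\ge1$, holds after
multiplication by the least common multiple of $(n-1)!$ and the integers
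$(i-1)!\,T_{n+d-i}$ with $s/2<i\le n+d$. Here $T_q$ is the denominator of
the $q$th Todd polynomial, and no prime is inverted. In characteristic zero
no smaller multiplier gives a universal integral formula. Unlike the
multipliers known before, this one decreases as $s$ grows.

The proof compares Chern classes with stable operations on the infinite loop
spaces of algebraic cobordism and of the slice covers of $K$-theory.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Let $f\colon X\to Y$ be a projective morphism between smooth
quasi-projective schemes of pure dimension over a field $k$. Put
$d=\dim X-\dim Y$ and $T_f=[T_X]-[f^*T_Y]$. The Riemann--Roch theorem of
Grothendieck, extended to higher $K$-theory by Gillet \cite{Gillet}, states
that
\[
 \ch(f_!x)=f_*\bigl(\ch(x)\Td(T_f)\bigr)\qquad(x\in K_s(X))
\]
in higher Chow groups with rational coefficients. Its component of
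codimension $n$ on $Y$ involves classes of codimension $m=n+d$ on $X$. After
multiplication by an integer $C$ that clears the denominators, the theorem
says only that two integral classes differ by torsion. We call $C$ a
\emph{multiplier} if they are always equal.

The exact denominator of the $q$th Todd polynomial is
\cite[Lemma~1.7.3]{Hirzebruch}
\[
 T_q=\prod_p p^{\lfloor q/(p-1)\rfloor}.
\]
We put $D_q=T_q\Td_q$, and $T_q=1$ for $q<0$. Closed immersions were treated
by Jouanolou \cite{Jouanolou} and coverings by Fulton and MacPherson
\cite{FM}. For a general $f$ in characteristic zero, Pappas \cite{Pappas}
obtained the multiplier $T_{\max(n,m)}$ on $K_0$. A.~Navarro Garmendia and
J.~Navarro Garmendia \cite[Theorem~1.1]{NN} recently proved a formula on
every $K_s$. Their multiplier is $\lcm(n!,T_m)$ if $d\ge-2$ or $m=0$, and
$\lcm(n!,T_{n-2})$ otherwise. They pass to other fields after inverting the
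characteristic, and they outline a construction over $\Z$ that gives an
integral formula for Gysin maps. They ask whether $\lcm(n!,T_m)$ always
suffices, and what the best constants are for finite covers when $s>0$
\cite[Questions~4.7 and~7.6]{NN}.

None of these multipliers depends on $s$. We show that the best one does,
and we compute it for all $n$, $d$ and $s\ge1$.

\subsection{The Riemann--Roch formula}

Let $c_{i,s}\colon K_s(X)\to\CH^i(X,s)$ be the higher Chern classes, and put
$\bc_{i,s}=(-1)^{i-1}c_{i,s}$. For $s\ge1$ they are additive, and
$\ch_i=\bc_{i,s}/(i-1)!$. For $j\ge1$ define
\begin{equation}\label{eq:C}
 C_j(n,m)=\lcm\bigl\{(n-1)!,\ \ (i-1)!\,T_{m-i}\ \ (j\le i\le m)\bigr\}.
\end{equation}
We write $f_*$ for the Gysin map of motivic cohomology. It is the proper
pushforward of Bloch's cycles in characteristic zero, and in general after
inverting the characteristic; see \cite[Lemma~4.1 and Remark~5.5]{NN}.

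\begin{theorem}[Higher Riemann--Roch with least denominators]\label{thm:main}
Let $k$ be any field and let $n,s\ge1$. Put $j=\lfloor s/2\rfloor+1$ and
$C=C_j(n,m)$. For every $x\in K_s(X)$ one has, in $\CH^n(Y,s)$,
\begin{equation}\label{eq:main}
 \frac{C}{(n-1)!}\,\bc_{n,s}(f_!x)
 =f_*\left(\sum_{i=1}^m\frac{C}{(i-1)!\,T_{m-i}}\,
        \bc_{i,s}(x)\,D_{m-i}(T_f)\right).
\end{equation}
\end{theorem}

The coefficients with $i\ge j$ are integers. For $1\le i<j$ the group
$\CH^i(X,s)$ is uniquely divisible (Lemma~\ref{lem:divisible}), so the
rational multiple of $\bc_{i,s}(x)$ is unambiguous. These groups vanish if
$s\le3$, and conjecturally for all $s$. If $n<j$, the identity takes place
in a $\Q$-vector space and the size of $C$ is irrelevant. In every other
case the theorem is sharp.

\begin{theorem}[Optimality]\label{thm:optimal}
Suppose $k$ has characteristic zero. Fix $d$ and $s\ge1$, put
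$j=\lfloor s/2\rfloor+1$, and let $n\ge j$. Let $a$ be an integer, and let
$P_{m-i}$, for $j\le i\le m$, be integral Chern polynomials of degree $m-i$.
Suppose that
\[
 a\,c_{n,s}(f_!x)-f_*\sum_{i=j}^m c_{i,s}(x)\,P_{m-i}(T_f)
\]
is torsion for every $f$ of relative dimension $d$ and every $x$ whose Chern
classes below weight $j$ vanish. Then $C_j(n,m)/(n-1)!$ divides $a$.
\end{theorem}

The multiplier is $\lcm((n-1)!,T_{m-1})$ on $K_1$ and $\lcm((n-1)!,T_{m-2})$
on $K_2$ and $K_3$. It always divides $\lcm(n!,T_m)$, which settles the
first question above for $s>0$; for $s=0$ see Remark~\ref{rem:K0}. When
$n=7$ and $d=0$, the coefficient of $\bc_{7,s}(f_!x)$ is as follows.
\[
\begin{array}{c|ccc}
 &s=1&2\le s\le9&s\ge10\\\hline
 \text{\cite[Theorem~1.1]{NN}}&168&168&168\\
 \text{Theorem~\ref{thm:main}}&84&2&1
\end{array}
\]
For finite \'etale covers we find the exact constants on $K_1$
(Corollary~\ref{cor:covers}). In particular the constant $a_{3,1}$ of
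\cite[Question~7.6]{NN} is $2$.

We do not treat bases of mixed characteristic. We also leave open the
optimality of \eqref{eq:C} in positive characteristic and the exact
constants for covers when $s\ge2$.

\subsection{The filtered formula and the proof}

Let $A_j=f_j\KGL$ be the $j$th slice cover of $K$-theory, and let
$F^jK_s(X)$ be the subgroup of classes that lift to $A_j$. For
$j=\lfloor s/2\rfloor+1$ the quotient $K_s/F^jK_s$ is divisible. This
reduces Theorem~\ref{thm:main} to the following statement.

\begin{theorem}[Filtered Riemann--Roch]\label{thm:filtered}
Let $k$ be any field, let $n,s,j\ge1$ and let $x\in F^jK_s(X)$. Then
$c_{i,s}(x)=0$ for $i<j$, and \eqref{eq:main} holds with $C=C_j(n,m)$ and the
sum taken over $j\le i\le m$.
\end{theorem}

As in \cite{NN}, and in the tradition of Adams \cite{Adams}, we use that
stable operations commute with transfers. Chern classes are not stable, so
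the task is to identify the right multiple of $c_{n,s}$ with a stable
operation, torsion included. In \cite{NN} this is done on $\Omega^\infty A_j$
for $j\le2$, where the relevant cohomology is torsion free. That argument is
not available for large $j$. We work at one prime $p$ at a time and
distinguish two cases.

If the interval $[j-1,m-1]$ contains a power of $p$, then $C_j$ and $C_2$
have the same $p$-part. We lift $x$ to algebraic cobordism and compare the
operations on the spaces $\Omega^\infty\Sigma^{2e,e}\MGL$, whose Chow rings
are torsion free. If the interval contains no power of $p$, then $m<pj$. We
show that in weights below $pj$ every $p$-local class on $\Omega^\infty A_j$
is stable up to decomposables. The torsion among the resulting stable
operations has exponent $p$, and in each term of \eqref{eq:main} we find a
factor of $p$ that removes it.

Both cases rest on the fact that, in characteristic zero, the spaces
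$\Omega^\infty\Sigma^{2e,e}\MGL$ with $e\ge1$ have pure Tate motives. This is
a case of Hopkins's Wilson space hypothesis \cite[Conjecture~1.6]{BEHKSY},
the motivic analogue of \cite{Wilson,RW}. Bachmann and Hopkins \cite{BH}
refer to separate work in this direction. We include a proof of what we
need and claim no priority for it. It combines Vishik's induction on
dimension \cite{Vishik1,Vishik2} with the framed models of \cite{EHKSY3}.
Our stable range is modelled on the Goodwillie tower of
$\Sigma^\infty\Omega^\infty$ \cite{AK}; the motivic Freudenthal theorem
\cite{ABH} concerns weights up to about $2j$. Digit sums play a similar role
in the cohomology of the connective covers of $BU$ \cite{Singer}.

Section~\ref{sec:operations} compares the operations over $\Q$, and
Section~\ref{sec:rr} deduces the formula in characteristic zero.
Section~\ref{sec:char} transports it to other fields by specialization.
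Section~\ref{sec:optimal} proves optimality and treats finite covers.

\section{Preliminaries}\label{sec:prelim}

Write $\sigma_p(r)$ for the sum of the digits of $r$ in base $p$. Legendre's
formula $v_p(r!)=(r-\sigma_p(r))/(p-1)$ gives, for $1\le i\le m$,
\begin{equation}\label{eq:valuation}
 v_p\bigl((i-1)!\,T_{m-i}\bigr)
 =\left\lfloor\frac{m-1-\sigma_p(i-1)}{p-1}\right\rfloor .
\end{equation}
Hence $C_1=\lcm((n-1)!,T_{m-1})$ and $C_2=\lcm((n-1)!,T_{m-2})$. Moreover
$v_p(C_j)=v_p(C_2)$ if $j\ge2$ and $[j-1,m-1]$ contains a power of $p$. We
also use that $T_aT_b$ divides $T_{a+b}$ for $a,b\ge0$.

\subsection{Conventions}

Every field is a filtered colimit of smooth algebras over its prime field.
The data in Theorems~\ref{thm:main} and~\ref{thm:filtered} descend to such
an algebra, by continuity and because the slice filtration commutes with
essentially smooth base change \cite[Remark~4.20]{Hoyois}. Direct images
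commute with this base change. Until Section~\ref{sec:optimal} we may
therefore assume that $k$ is a prime field.

Put $\T=\Sigma^{2,1}$, $B_q=\T^q\HZ$ and $\kgl=A_0$. Bott periodicity gives
$A_j\simeq\T^j\kgl$, and the tower maps are suspensions of the Bott map
$\beta$. For a motivic spectrum $G$ we write
$G_s(U)=[\Sigma^{s,0}\Sigma^\infty U_+,G]$, and we denote the counit by
$\varepsilon\colon\Sigma^\infty\Omega^\infty G\to G$. Set
\[
 \cK_j=\Omega^\infty A_j,\qquad E_e=\Omega^\infty\T^e\MGL .
\]
We orient $\KGL$ by $c_1(L)=1-[L^\vee]$. For $j,e\ge1$ the spaces $\BGL$,
$\cK_j$ and $E_e$ carry a tautological $K$-class $\kappa$ of rank zero. Put
$\bc_i=(-1)^{i-1}c_i$, and let $s_i=i!\ch_i$ be the Newton class. The class
$c_{i,s}(x)$ is the pullback of $c_i(\kappa)$ along the map
$S^s\wedge X_+\to\BGL$ representing $x$.

A motive is an $\HZ$-module. We write $M(G)=\HZ\wedge G$, and $M(\cZ)$ and
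$\rM(\cZ)$ for the motive and reduced motive of a pointed space $\cZ$. A
motive is \emph{pure Tate} if it is a direct sum of objects
$\Z\{w\}=\Z(w)[2w]$. There are no nonzero maps $\Z\{w\}\to\Z\{w'\}$ for
$w\ne w'$. An $r$-effective motive has no nonzero cohomology in weights below
$r$. The motive $M(\MGL)$ is pure Tate, with graded ring
$\Z[b_1,b_2,\dots]$, and $h\colon\LL\to\Z[b_1,b_2,\dots]$ is the Hurewicz map
on the Lazard ring.

A reduced cohomology class on $\cZ$ is \emph{decomposable} if it factors
through the reduced diagonal $\rM(\cZ)\to\rM(\cZ)\otimes\rM(\cZ)$. Products
of reduced classes are decomposable, and decomposable classes vanish on
simplicial suspensions. Newton's identity gives $s_i\equiv i\,\bc_i$ modulo
products.

Let $u\in K_0(\PP^1)$ and $\eta\in\CH^1(\PP^1)$ be the classes of a point.
On the suspension $\PP^1\wedge\BGL$ one has
\begin{equation}\label{eq:suspension}
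 \bc_{i+1}(u\boxtimes\kappa)=\eta\boxtimes s_i(\kappa)\qquad(i\ge1).
\end{equation}
Indeed both sides equal $i!\,\eta\boxtimes\ch_i(\kappa)$ rationally, and the
group is torsion free.

\subsection{Direct images}

Let $\vartheta_q\colon\MGL\to B_q$ be the operation that sends the Thom class
of a virtual bundle $\xi$ to the cohomological Thom class times $D_q(-\xi)$.
The Chern character of the $K$-theoretic Thom class is the cohomological
Thom class times $\Td(-\xi)$ \cite[Theorem~6.3.1]{Riou}. Hence
$\MGL\to\KGL\to(B_q)_\Q$ is $\vartheta_q/T_q$. Since the Todd class is
multiplicative and the cohomology of $\MGL\wedge\MGL$ in these degrees is
torsion free, the product $\mu$ of $\MGL$ satisfies
\begin{equation}\label{eq:cartan}
 \vartheta_q\circ\mu=\sum_{a+b=q}\frac{T_q}{T_aT_b}\,
 \vartheta_a\boxtimes\vartheta_b .
\end{equation}

Put $c=-d$. The transfer $\Sigma^\infty Y_+\to\Th(-T_f)$, followed by the
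Thom diagonal and the Thom class, is a map
$[f]\colon\Sigma^\infty Y_+\to\T^c\MGL\wedge X_+$. Let $G$ be an
$\MGL$-module, with action also denoted by $\mu$. The Gysin map
$f_*\colon G_s(X)\to(\T^cG)_s(Y)$ sends $w$ to
$\mu\circ(1\wedge w)\circ[f]$. It is natural in $G$, and it equals $f_!$ for
$G=\KGL$; see \cite[Example~3.3.4]{Deglise} and \cite[Lemma~4.1]{NN}.

\begin{lemma}\label{lem:formal}
Let $g_i\colon G\to B_i$, for $j\le i\le m$, be maps such that
\begin{equation}\label{eq:linear}
 g_m\circ\mu=\sum_{i=j}^m\vartheta_{m-i}\boxtimes g_i
 \quad\text{in }[\MGL\wedge G,B_m].
\end{equation}
Then $(\T^cg_m)(f_*w)=f_*\sum_i g_i(w)D_{m-i}(T_f)$ for every $w\in G_s(X)$.
The same holds with $p$-local coefficients.
\end{lemma}
\begin{proof}
Compose \eqref{eq:linear} with $(1\wedge w)\circ[f]$. By the definition of
$\vartheta_q$, one has $(\vartheta_q\boxtimes v)\circ[f]=f_*(vD_q(T_f))$ for
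every motivic cohomology class $v$ on $X$.
\end{proof}

\section{Chern classes and stable operations}\label{sec:operations}

In this section $k=\Q$. Let $G$ be a spectrum. For $r\ge0$ the diagonal and
the counit give natural maps
\[
 \Delta_r\colon M(\Omega^\infty G)\longrightarrow M(G)^{\otimes r},\qquad
 \phi_r\colon M(\Omega^\infty G)\longrightarrow\Sym^rM(G),
\]
where $\Sym^r$ denotes homotopy orbits for the symmetric group. We use
$\phi_r$ only when $r!$ is invertible. With $p$-local coefficients put
\[
 \phi_G=\sum_{r<p}\frac{\phi_r}{r!}\colon
 M(\Omega^\infty G)\longrightarrow\bigoplus_{r<p}\Sym^rM(G).
\]
The binomial formula gives $\phi_{G\oplus G'}=\phi_G\cdot\phi_{G'}$, where
terms of degree at least $p$ are discarded. By naturality for the fold map,
$\phi_G$ is multiplicative for the Pontryagin product. The same holds for
the rational map $\phi=\sum_{r\ge0}\phi_r/r!$.

\subsection{The infinite loop spaces of cobordism}

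\begin{theorem}\label{thm:wilson}
Let $e\ge1$.
\begin{enumerate}
\item The motive $\rM(E_e)$ is pure Tate, with finitely many summands of each
weight and none of weight less than $e$.
\item For $G=\T^e\MGL$, the cone of $\phi_G$ is $pe$-effective.
\end{enumerate}
\end{theorem}

For smooth quasi-projective $U$, the group $[U,E_e]$ is the Levine--Morel
cobordism group $\Omega^e(U)$ \cite{Levine09}. A class $y$ induces a map
$M(y)\colon M(U)\to M(E_e)$. We first show that these maps exhaust $M(E_e)$.
The gluing technique comes from \cite{EHKSY1,HJNTY}.

\begin{lemma}\label{lem:smooth}
For $e\ge1$, every map from a compact motive to $M(E_e)$ factors through
$M(y)$ for some smooth affine $U$ and some $y\in\Omega^e(U)$.
\end{lemma}
\begin{proof}
The spectrum $\T^e\MGL$ is a filtered colimit of spectra $\T^{-b}\Th(V)$,
where $V$ is a bundle of rank $b+e$ on a Grassmannian. We replace the
Grassmannian by an affine vector bundle torsor $\Gamma$ over it. By
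\cite[\S\S2--3]{EHKSY3}, the space $\Omega^\infty\T^{-b}\Th(V)$ is the
motivic localization of the colimit over $r\ge b$ of the following
presheaves of sets $F$; no group completion is needed since $e>0$. An
element of $F(S)$ consists of a closed subset $Z\subset\A^r_S$ finite over
$S$, and a morphism $\varphi$ from the henselization of $\A^r_S$ along $Z$ to
$V\times\A^{r-b}$, such that $Z$ is the inverse image of the zero section
$\Gamma$.

By compactness it suffices to show that each $F$ is motivically equivalent to
a sequential colimit of smooth affine schemes. We use two properties of $F$
on affine schemes of finite type.

\emph{Gluing.} If $S$ is the pushout of closed immersions $S_0\to S_1$ and
$S_0\to S_2$, then $F(S)=F(S_1)\times_{F(S_0)}F(S_2)$. Indeed the supports
glue, and henselization is flat and commutes with passage to closed
subschemes.

\emph{Extension.} Every map $S\to F$ factors through a smooth affine scheme.
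To see this, embed $S$ in an affine space and let $\widetilde S$ be the
henselization along $S$. It is a cofiltered limit of smooth affine schemes,
and the data defining $F$ are finitely presented. So it is enough to extend
a given $(Z,\varphi)$ to $\widetilde S$. Choose an affine \'etale
neighbourhood $W$ of $Z$ on which $\varphi$ is defined and
$\varphi^{-1}(\Gamma)=Z$. Lift $W$ to an affine scheme $\widetilde W$ \'etale
over $\A^r_{\widetilde S}$. The target of $\varphi$ is smooth and affine, so
$\varphi$ extends to a map $\widetilde\varphi$ after $\widetilde W$ is
replaced by an \'etale neighbourhood of $W$ \cite[Tags 04D1, 07M7]{Stacks}.
The affine scheme $\widetilde\varphi^{-1}(\Gamma)$ becomes finite over $S$.
Since $(\widetilde S,S)$ is henselian, it is the disjoint union of a scheme
$\widetilde Z$ finite over $\widetilde S$ and a scheme with no points over
$S$ \cite[Tag 09XH]{Stacks}. By Nakayama's lemma
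$\widetilde Z\to\A^r_{\widetilde S}$ is a closed immersion. The pair
$(\widetilde Z,\widetilde\varphi)$ is the required extension.

Now let $U\to F$ and $a\colon S\to F$ be maps from smooth affine schemes. Let
$\Lambda(U,a)$ be the simplicial set whose $l$-simplices are the lifts to $U$
of $S\times\Delta^l\to S\to F$, where $\Delta^l$ is the algebraic simplex.
Let $g\colon J\to\Lambda(U,a)$ be a map from a finite ordered simplicial
complex, possibly empty. We claim that there is a factorization
$U\to U'\to F$, with $U'$ smooth and affine, such that $g$ is null-homotopic
in $\Lambda(U',a)$.

Realize $J$ and its cone as unions $|J|\subset|CJ|$ of faces of an algebraic
simplex. By gluing, $g$ is a morphism $S\times|J|\to U$ over $F$. Choose a
closed immersion $\iota\colon S\times|J|\to\A^N$, and glue $S\times|CJ|$ to
$U\times\A^N$ along $(g,\iota)$. The result maps to $F$ by gluing, and this
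map factors through some $U'$ by extension. Map $U$ to $U'$ through the zero
section. In $\Lambda(U\times\A^N,a)$ the maps $(g,0)$ and $(g,\iota)$ are
homotopic, and in $\Lambda(U',a)$ the latter extends over the cone. This
proves the claim.

For each $U$ there are only countably many such problems. A diagonal
enumeration gives a sequence $U_1\to U_2\to\dots\to F$ whose colimit
$U_\infty$ has $\Lambda(U_\infty,a)$ weakly contractible for every $a$. Thus
$U_\infty\times_FS\to S$ is an $\A^1$-equivalence of presheaves on smooth
affine schemes, for every $S\to F$. Passing to the colimit over $S\to F$
shows that $U_\infty\to F$ is one too.
\end{proof}

Below, $\PP$ denotes a finite disjoint union of products of projective
spaces, and $z$, $z_i$ denote hyperplane classes in cobordism. The next
argument is Vishik's induction \cite{Vishik1,Vishik2}, carried out for maps
of motives.

\begin{lemma}\label{lem:vishik}
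Let $e\in\Z$ and $y\in\Omega^e(U)$. Then $M(y)$ factors through $M(y')$ for
some $\PP$ and some $y'\in\Omega^e(\PP)$.
\end{lemma}
\begin{proof}
Call $y$ \emph{split} if it has this property. Constant classes are split.
The sum of two split classes is split: use the diagonal of $U$, the product
of the two schemes $\PP$, and the addition of $E_e$. If $\pi\colon U'\to U$
is a composite of blow-ups with smooth centres, then $M(\pi)$ has a section.
Hence $y$ is split whenever $\pi^*y$ is.

Let $i\colon D\to U$ be a smooth divisor with normal bundle $\mathcal N$, and
let $y\in\Omega^{e-1}(D)$ be split by $y'\in\Omega^{e-1}(\PP)$. Classify
$\mathcal N$ by a map $D\to\PP^r$ in the homotopy category. The Thom space of
$\mathcal O(1)$ on $\PP^r$ is $\PP^{r+1}$, so $i_*y$ is the composite
\[
 U_+\to\Th(\mathcal N)\to\PP^{r+1}\wedge D_+
 \xrightarrow{z\wedge y}E_1\wedge(E_{e-1})_+\to E_e .
\]
The component of $M(i_*y)$ in $\rM(E_e)$ therefore factors through the
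summand $\rM(\PP^{r+1})\otimes M(\PP)$ of $M(\PP^{r+1}\times\PP)$, by the map
induced by $z\boxtimes y'$. The other component factors through a point.
Thus $i_*y$ is split.

We conclude by induction on $\dim U$, for all $e$ at once. Suppose $U$ is
connected. After subtracting a constant, $y$ vanishes on a dense open set
\cite[Corollary~4.4.3]{LM}. After blow-ups with smooth centres, it vanishes
off a strict normal crossings divisor. By localization
\cite[Theorem~3.2.7]{LM} it is then a sum of direct images from the
components of that divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wilson}]
By the two lemmas, every map from a compact motive to $M(E_e)$ factors
through some $M(\PP)$. Put $N_w=\Hom(\Z\{w\},M(E_e))$. This group is
generated by the classes $y_*\xi$ with $y\in\Omega^e(\PP)$ and
$\xi\in\CH_w(\PP)$. It is torsion free. Indeed, an element killed by $l$
factors through the compact motive $\Z/l\{w\}$, so it comes from a torsion
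element of some $\CH_w(\PP)$. Since $\Omega^e(k)=0$, the Pontryagin ring $N$
has $N_0=\Z$. Let $N_+$ be its part of positive weight.

We next compute $N_\Q$. Let $\PP$ be connected of dimension $w>0$. The class
of $y_*[\PP]$ in $N_+/N_+^2$ is additive in $y$, and such classes generate
$N_+/N_+^2$. Let $\psi\colon\PP\to\PP$ square all coordinates, so that
$(\psi^*y)_*[\PP]=2^wy_*[\PP]$. The group $\Omega^e(\PP)_\Q$ is spanned by
the classes $a\prod(\log z_i)^{r_i}$ with $a\in\LL$, where $\log$ is the
logarithm of the formal group law. The operator $\psi^*$ acts on such a class
by $2^{\sum r_i}$. So only the classes with $\sum r_i=w$ contribute to
$(N_+/N_+^2)_\Q$. These are the classes $a[\mathrm{pt}]$ with
$a\in\LL_{w-e}$. The contribution of $a[\mathrm{pt}]$ is the Hurewicz image
$\nu(a)$ of $a\colon(\PP^1)^{\wedge w}\to E_e$. Hence the $\nu(a)$ generate
the algebra $N_\Q$.

The reduced diagonal of a sphere is null, so $\phi(\nu(a))=h(a)$. Since $h$
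is a rational isomorphism, the composite
\[
 \Sym(\LL_{*-e}\otimes\Q)\twoheadrightarrow N_\Q
 \xrightarrow{\ \phi\ }\Sym\bigl(\Q[b_1,b_2,\dots]_{*-e}\bigr)
\]
is bijective. Thus $\phi$ is bijective on $N_\Q$. It follows that $N_w=0$ for
$0<w<e$, and that the maps $\Delta_r$ with $r\le w$ embed $N_w$ in a finitely
generated group. So $N_w$ is free of finite rank.

Consider the resulting map $\pi\colon P=\bigoplus_wN_w\otimes\Z\{w\}\to
M(E_e)$. Every map $M(\PP)\to M(E_e)$ lifts to $P$, and hence so does every
map from a compact motive. Suppose $Q$ is compact and $Q\to P$ is killed by
$\pi$. This map factors through a finite summand $P'$ of $P$, and $\pi|_{P'}$
factors through the compact cone $P'/Q$. Lift $P'/Q\to M(E_e)$ to $P$. The
composite $P'\to P'/Q\to P$ is the inclusion, because $\pi$ is bijective on
$\Hom(\Z\{w\},-)$. Therefore $Q\to P$ is zero. This shows that $\pi$ is an
equivalence and proves (a).

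For (b), localize at $p$. The source and target of $\phi_G$ are pure Tate,
so it suffices to show that $\phi_G$ is bijective on $N_w$ for $w<pe$. It is
injective, since $\Sym^r$ has no part of such a weight when $r\ge p$. By
multiplicativity, surjectivity follows from that of $\phi_1$ in these
weights.

For $a\in\LL_r$, the class $az_1\cdots z_{e+r}$ on
$\prod_\nu\PP^{i_\nu+1}$ shows that $h(a)b_{i_1}\cdots b_{i_{e+r}}$ lies in
the image of $\phi_1$, with the convention $b_0=1$. By Lazard's theorem, the
ring $\Zp[b_1,b_2,\dots]$ is generated by $h(\LL)$ and the elements
$b_{p^t-1}$ with $t\ge1$. A monomial in the latter of weight less than
$(p-1)e$ has fewer than $e$ factors. This proves (b).
\end{proof}

\subsection{Chern classes of cobordism classes}

\begin{proposition}\label{prop:cobordism}
Let $n\ge e\ge1$, and let $L$ be a common multiple of $(n-1)!$ and
$T_{n-e}$. On $E_e$ the class
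\[
 \frac{L}{(n-1)!}\,\bc_n(\kappa)
 -\frac{L}{T_{n-e}}\,\T^e\vartheta_{n-e}\circ\varepsilon
\]
is decomposable. If $n!$ divides $L$, then $(L/n!)s_n(\kappa)$ equals the
second term.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:wilson}(a), the ring $\bigoplus_wH^{2w}(E_e,\Z(w))$ is
torsion free and embeds in rational cohomology. Write $I$ for its part of
positive weight, and omit $\kappa$ from the notation. Rationally
$s_n=(n!/T_{n-e})\T^e\vartheta_{n-e}\circ\varepsilon$, which gives the last
assertion. It remains to show that $(L/n!)(s_n-n\bc_n)$ lies in $I^2$, and we
may localize at $p$.

Write $n=n'p^a$ with $p\nmid n'$, and put $n_b=n'p^b$. By Legendre's formula,
the integer
\[
 g=v_p\bigl(n_b!/T_{n_b-e}\bigr)
  =-\left\lfloor\frac{\sigma_p(n)-e}{p-1}\right\rfloor
\]
is the same for all $b$ with $n_b\ge e$. If $n_b<e$, then $s_{n_b}=0$.
Hence, with $g^+=\max(g,0)$, we have $s_{n_b}\in p^{g^+}I$ for all $b\le a$.

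Let $W_0,W_1,\dots$ be the components of the $p$-typical Witt vector
$\sum_\nu[\xi_\nu^{n'}]$, where the $\xi_\nu$ are Chern roots and the
brackets denote Teichm\"uller representatives. They are integral Chern
polynomials, and
\[
 s_{n_b}=p^bW_b+\sum_{r<b}(p^rW_r)\,W_r^{\,p^{b-r}-1}.
\]
Comparing linear terms in $\Z[c_1,c_2,\dots]$ shows that
$W_a\equiv n'\bc_n$ modulo $I^2$. By induction on $b$, the displayed identity
gives $p^bW_b\in p^{g^+}I$. It then gives $s_n\equiv p^aW_a$ modulo
$p^{g^+}I^2$. Therefore
\[
 s_n-n\bc_n\in p^{\min(a,g^+)}I^2 .
\]
Finally $v_p(L/n!)\ge\max(-a,-g)\ge-\min(a,g^+)$.
\end{proof}

\subsection{Torsion among stable operations}

For the rest of this section fix a prime $p$ and use $p$-local coefficients
in cohomology.

Choose polynomial generators $x_1=[\PP^1],x_2,\dots$ of $\LL$ such that
$x_{p-1}=[\PP^{p-1}]$ and every $h(x_{p^t-1})$ is divisible by $p$; compare
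\cite[\S6.1]{Hoyois}. We modify them so that $x_i$ has Todd genus zero for
$i\ge2$. If $i=p^t-1$ with $t\ge2$, we subtract a multiple of
$[\PP^{p-1}]x_1^{i-p+1}$. Otherwise we subtract a multiple of $x_1^i$. Then
\begin{equation}\label{eq:kgl}
 \kgl\simeq\MGL/(x_2,x_3,\dots).
\end{equation}
Indeed the quotient is effective and becomes $\KGL$ after inverting $x_1$
\cite[Theorem~5.2]{Spitzweck10}. The cone of $x_1$ on it is $\HZ$
\cite[Theorem~7.12]{Hoyois}, and $f_1\HZ=0$. So inverting $x_1$ does not
change its effective cover.

\begin{lemma}\label{lem:torsion}
Let $q\ge0$.
\begin{enumerate}
\item The group $[\kgl,(B_q)_\Q]$ is spanned by $\ch_q$. The kernel of
rationalization on $[\kgl,(B_q)_{(p)}]$ is killed by $p$, and it is zero if
$q<p^2-1$.
\item For every $g\colon\kgl\to(B_q)_{(p)}$, the composite
$g\circ\beta^{p-1}$ is divisible by $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $y_{p-1}=h([\PP^{p-1}])/p$, put $y_{p^t-1}=h(x_{p^t-1})/p$ for $t\ge2$,
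and put $y_i=h(x_i)$ for all other $i$. By Lazard's theorem these are
polynomial generators of $\Zp[b_1,b_2,\dots]$. The class $[\PP^{p-1}]$ acts
on $\kgl$ as $\beta^{p-1}$ and on $M(\kgl)$ as $py_{p-1}$. This proves (b).

For (a) we may replace $\kgl$ by $\MGL/(x_2,\dots,x_b)$ with
$b\ge\max(p,q)$. The elements $h(x_i)$ with $2\le i\le b$ are of three kinds:
a variable $y_i$; the element $py_{p-1}-y_1^{p-1}$, if $p$ is odd; and
$py_{p^t-1}$ with $t\ge2$. They involve disjoint sets of variables. The
motive of the quotient is therefore the tensor product of their cones on the
corresponding polynomial rings, and of the polynomial ring on the remaining
variables. The comparison map is given by multiplication, and it is an
equivalence on the graded pieces of the filtration of an iterated cone.

The variables $y_1$ and $y_{p-1}$ contribute
$\Zp[y_1,y_{p-1}]/(py_{p-1}-y_1^{p-1})$, or $\Z_{(2)}[y_1]$ if $p=2$. This is
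free of rank one in each weight. The cone of $py_{p^t-1}$ is
\[
 \Zp\oplus\bigoplus_{r\ge1}\Z/p\,\{r(p^t-1)\}.
\]
The variables $y_i$ with $i>b$ do not affect weight $q$. So, as far as weight
$q$ is concerned, the motive is the sum of $\bigoplus_{w\ge0}\Zp\{w\}$ and a
$(p^2-1)$-effective motive whose identity is killed by $p$.
\end{proof}

\subsection{The stable range}

\begin{proposition}\label{prop:stable}
For $1\le i<pj$ there is a unique map $\gamma_{i,j}\colon A_j\to(B_i)_{(p)}$
such that $\bc_i(\kappa)-\gamma_{i,j}\circ\varepsilon$ is decomposable on
$\cK_j$. It has the following properties.
\begin{enumerate}
\item It is zero for $i<j$, and its rationalization is $(i-1)!\ch_i$.
\item One has $\gamma_{i+1,j+1}=i\,\T\gamma_{i,j}$.
\item It is divisible by $p$ if $i<p(j-p+1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the class of very $j$-effective spectra $G$ for which $\phi_G$ has
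$pj$-effective cone. It is closed under finite sums, because
$\phi_{G\oplus G'}=\phi_G\cdot\phi_{G'}$ and the discarded terms are
$pj$-effective. It is closed under sifted colimits, because $\Omega^\infty$
preserves sifted colimits of very effective spectra
\cite[Corollary~3.5.15]{EHKSY1}, as does each $\Sym^r$. It is therefore
closed under all colimits. It contains $\T^e\MGL$ for $e\ge j$ by
Theorem~\ref{thm:wilson}(b), so it contains $A_j$ by \eqref{eq:kgl}.

Hence every reduced class of weight $i<pj$ on $\cK_j$ is uniquely a sum
$\sum_{0<r<p}\alpha_r\circ\phi_r$, with $\alpha_r$ a class on
$\Sym^rM(A_j)$. The terms with $r\ge2$ are decomposable. Conversely, the same
description for $\rM(\cK_j)^{\otimes2}$ shows that a decomposable class is a
sum of classes that factor through maps $\Delta_r$ with $r\ge2$. For $r\ge p$
such a class vanishes by effectivity. For $r<p$ it factors through $\phi_r$,
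since $\Delta_r$ is invariant under the symmetric group. So a class is
decomposable exactly when $\alpha_1=0$. This gives existence and uniqueness.

The vanishing in (a) follows from effectivity. For $i\ge j$ the
rationalization is a multiple of $\ch_i$ by Lemma~\ref{lem:torsion}(a). We
find the multiple by evaluating on
$\beta^{i-j}\colon(\PP^1)^{\wedge i}\to\cK_j$, where decomposable classes
vanish.

For (b), pull back along $\PP^1\wedge\cK_j\to\cK_{j+1}$. By
\eqref{eq:suspension},
\[
 \T^{-1}\gamma_{i+1,j+1}\circ\varepsilon=s_i(\kappa).
\]
This is congruent to $i\,\bc_i(\kappa)$ modulo decomposables, so uniqueness
applies.

In (c), uniqueness shows that $\gamma_{i,j}$ is the restriction of
$\gamma_{i,j-p+1}$ along $\beta^{p-1}$. Now apply Lemma~\ref{lem:torsion}(b).
\end{proof}

The next proposition contains the arithmetic of the second case described in
the introduction.

\begin{proposition}\label{prop:linear}
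Suppose that $p^a+2\le j\le m\le p^{a+1}$ for some $a\ge0$. Let $C$ be a
common multiple of the integers $(i-1)!\,T_{m-i}$ with $j\le i\le m$. Then
the maps
\[
 g_i=\lambda_i\gamma_{i,j},\qquad \lambda_i=\frac{C}{(i-1)!\,T_{m-i}},
\]
satisfy \eqref{eq:linear} for $G=A_j$.
\end{proposition}
\begin{proof}
The maps are defined because $m<pj$. Rationally both sides of
\eqref{eq:linear} equal $C\ch_m\circ\mu$, since the Chern character is
multiplicative. As $M(\MGL)$ is pure Tate, $[\MGL\wedge A_j,(B_m)_{(p)}]$ is
a finite product of groups $[\kgl,(B_q)_{(p)}]$ with $q\le m-j$. If $a\le1$,
then $m-j<p^2-1$, and Lemma~\ref{lem:torsion}(a) finishes the proof.

Let $a\ge2$. We show that every $g_i$ is divisible by $p$. The difference of
the two sides of \eqref{eq:linear} is then $p$ times a rationally trivial
class, so it vanishes by Lemma~\ref{lem:torsion}(a).

If $i<p(j-p+1)$, Proposition~\ref{prop:stable}(c) applies. Otherwise
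\[
 p^{a+1}-p^2+3p\le p(j-p+1)\le i\le p^{a+1}.
\]
This forces $p\ge3$ and $j\le p^a+p-1$. It also shows that
$i-1=(p^{a+1}-p^2)+r$ with $3p-1\le r<p^2$. Hence
\[
 \sigma_p(i-1)\ge(a-1)(p-1)+3\ge p+2 .
\]
The index $i_0=2p^a+1$ satisfies $j\le i_0\le i$, because $(p-2)p^a\ge p^2$,
and $\sigma_p(i_0-1)=2$. By \eqref{eq:valuation},
\[
 v_p(C)\ge v_p\bigl((i_0-1)!\,T_{m-i_0}\bigr)>v_p\bigl((i-1)!\,T_{m-i}\bigr).
\]
So $p$ divides $\lambda_i$.
\end{proof}

\section{Integral Riemann--Roch formula}\label{sec:rr}

From Section~\ref{sec:operations} we use only the following statements.
\begin{itemize}
\item[$(*)$] Proposition~\ref{prop:cobordism}; the existence of maps
$\gamma_{i,j}$ as in Proposition~\ref{prop:stable} that vanish for $i<j$ and
satisfy (b); and Proposition~\ref{prop:linear} for these maps.
\end{itemize}
The arguments of this section apply to any prime field over which $(*)$
holds. For $s\ge1$ the space $S^s\wedge U_+$ is a suspension. Hence, if
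$w\in(A_j)_s(U)$ lifts $x\in K_s(U)$, then
\begin{equation}\label{eq:evaluate}
 \bc_{i,s}(x)=\gamma_{i,j}(w)\quad\text{in }\CH^i(U,s)_{(p)}
 \qquad(i<pj).
\end{equation}
Letting $p$ vary, we see that $c_{i,s}$ vanishes on $F^j$ for $i<j$.

\subsection{Classes in a given filtration}

\begin{lemma}\label{lem:lift}
Let $s\ge1$ and $j\in\{1,2\}$. Every $x\in F^jK_s(X)$ is the image of a class
in $(\T^j\MGL)_s(X)$.
\end{lemma}
\begin{proof}
The $K$-theoretic Chern classes on $\BGL$ satisfy
\[
 c_1(\kappa^\vee)=-\kappa,\qquad
 \sum_{i\ge0}(-1)^ic_i(\kappa^\vee)=\det\kappa,
\]
by the splitting principle. So the cobordism class $-c_1(\kappa^\vee)$ of
weight one lifts $\kappa$. The cobordism class
\[
 -\sum_{i\ge2}(-1)^i[\PP^1]^{i-2}c_i(\kappa^\vee)
\]
of weight two lifts $\kappa-(\det\kappa-1)$. Pull these classes back along
$x\colon S^s\wedge X_+\to\BGL$. If $x\in F^2$, the composite with
$\det\colon\BGL\to B\Gm$ is null, since it represents $c_{1,s}(x)$.
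\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filtered}]
The class $f_!x$ lies in $F^{j-d}$. If $m<j$, then $n<j-d$, and both sides
vanish. Assume from now on that $m\ge j$.

We first reduce to $d\le0$. If $d>0$, let
$\iota\colon Y\to Y\times(\PP^1)^d$ be the inclusion of a fibre over a
rational point. Iterating \eqref{eq:suspension} gives
\[
 \bc_{m,s}(\iota_!y)=\frac{(m-1)!}{(n-1)!}\,\iota_*\bc_{n,s}(y)
 \qquad(y\in K_s(Y)).
\]
The map $\iota_*$ is injective, and $T_{\iota f}$ differs from $T_f$ by a
trivial bundle. Moreover $C_j(m,m)=C_j(n,m)$, since $(m-1)!$ occurs in
\eqref{eq:C} for $i=m$. So the formula for $f$ in codimension $n$ follows
from the formula for $\iota f$ in codimension $m$. We may therefore assume
$c=-d\ge0$.

Suppose that $j\le2$. Lift $x$ to $w\in(\T^j\MGL)_s(X)$ by
Lemma~\ref{lem:lift}. Since $T_{m-j}$ divides $C$, the maps
\[
 g_i=\frac{C}{T_{m-i}T_{i-j}}\,\T^j\vartheta_{i-j}\qquad(j\le i\le m)
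\]
are integral. They satisfy \eqref{eq:linear} by \eqref{eq:cartan}. Apply
Proposition~\ref{prop:cobordism} on $E_j$ with $L=C/T_{m-i}$, and on
$E_{j+c}$ with $L=C$. This gives
\begin{equation}\label{eq:values}
 g_i(w)=\frac{C}{(i-1)!\,T_{m-i}}\,\bc_{i,s}(x),\qquad
 (\T^cg_m)(f_*w)=\frac{C}{(n-1)!}\,\bc_{n,s}(f_!x).
\end{equation}
Lemma~\ref{lem:formal} now proves the theorem.

Suppose that $j\ge3$. It is enough to prove the identity at each prime $p$.
If $[j-1,m-1]$ contains a power of $p$, then $v_p(C_j)=v_p(C_2)$, and the
identity follows from the case $j=2$. Otherwise $p^a+2\le j\le m\le p^{a+1}$
for some $a\ge0$. Lift $x$ to $w\in(A_j)_s(X)$, and take the maps $g_i$ of
Proposition~\ref{prop:linear}. The first equality in \eqref{eq:values} holds
by \eqref{eq:evaluate}. Iterating Proposition~\ref{prop:stable}(b) gives
\[
 \T^cg_m=\frac{C}{(m-1)!}\,\T^c\gamma_{m,j}
        =\frac{C}{(n-1)!}\,\gamma_{n,j+c}.
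\]
So the second equality also holds, by \eqref{eq:evaluate} applied to
$f_*w\in(A_{j+c})_s(Y)$. We conclude again by Lemma~\ref{lem:formal}.
\end{proof}

\subsection{Arbitrary classes}

The first part of the next lemma is a well-known consequence of the norm
residue theorem; see \cite{Kahn} for related results.

\begin{lemma}\label{lem:divisible}
Let $U$ be smooth and quasi-projective, let $s\ge1$, and put
$j=\lfloor s/2\rfloor+1$.
\begin{enumerate}
\item The group $\CH^w(U,s)$ is uniquely divisible for $1\le w<j$.
\item For every prime $p$, the group $(K_s(U)/F^jK_s(U))_{(p)}$ is divisible.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The group is $H^a(U,\Z(w))$ with $a=2w-s\le0$. By continuity we may
assume that $k$ is a prime field. If $p$ is the characteristic, cohomology
with coefficients $\Z/p(w)$ vanishes in degrees below $w$ \cite{GL}. So $p$
acts bijectively.

For any other $p$, cohomology with coefficients $\Z/p^r(w)$ agrees with
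\'etale cohomology in degrees at most $w$ \cite{Voevodsky}. In particular it
vanishes in negative degrees. It remains to see that the reduction map
$H^0(U,\Z(w))\to H^0(U,\Z/p(w))$ is zero. This map factors through
$\varprojlim_rH^0_{\text{\'et}}(U,\mu_{p^r}^{\otimes w})$. The limit vanishes
because $w\ne0$ and the fields of constants of $U$ are number fields or
finite fields.

(b) The slice spectral sequence converges to $K_*(U)$ with the finite
filtration $F^\bullet$ \cite{Levine08}. After localization at $p$, the Adams
operation $\Psi^{p+1}$ acts on it, by $(p+1)^w$ in weight $w$
\cite[\S5.3]{Riou}. Each differential is therefore killed by a nonzero
integer, and so vanishes on any divisible group. By (a), for $w<j$ the group
$(F^w/F^{w+1})_{(p)}$ is a quotient of $\CH^w(U,s)$, which is divisible. (For
$w=0$ it is zero.) An extension of divisible groups is divisible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
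The difference of the two sides of \eqref{eq:main} is a homomorphism
$\delta\colon K_s(X)\to\CH^n(Y,s)$. By Theorem~\ref{thm:filtered} it vanishes
on $F^jK_s(X)$. By the same theorem for $F^1K_s=K_s$, it is killed by the
integer $C_1(n,m)/C_j(n,m)$. At each prime, Lemma~\ref{lem:divisible}(b)
shows that its image is divisible. A divisible group of finite exponent is
zero.
\end{proof}

\begin{remark}\label{rem:K0}
For $s=0$, $d<0$ and $m\ge0$, the same argument gives the multiplier
$C=\lcm(n!,T_m)$ asked for in \cite[Question~4.7]{NN}. Lift $x$ to the class
$w=\rk x-[\PP^1]c_1(x^\vee)$ in $\MGL^{0,0}(X)$. Then
$\vartheta_i(w)=(T_i/i!)s_i(x)$, by the universal case of $\Z\times\BGL$. The
last assertion of Proposition~\ref{prop:cobordism}, for $e=-d$, gives
$(C/T_m)\vartheta_m(f_*w)=(C/n!)s_n(f_!x)$. Now use \eqref{eq:cartan} and
Lemma~\ref{lem:formal}. In characteristic zero this case also follows
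directly from Vishik's classification of operations \cite{Vishik1}.
\end{remark}

\section{The characteristic of the ground field}\label{sec:char}

It remains to prove $(*)$ over $\F_\ell$, for all primes $p$ including
$p=\ell$. We specialize from $\Q$, as was done for Steenrod operations in
\cite{FS,AE}.

Let $R=\Z_{(\ell)}$, with closed point $\iota$ and generic point $\jmath$.
Spitzweck's motivic cohomology spectrum $H$ over $R$ restricts to $\HZ$ on
both fibres and satisfies $\iota^!H\simeq\T^{-1}\iota^*H$
\cite[\S7]{Spitzweck18}. Consider the triangle of $\iota^*H$-modules
\[
 \iota^!H\longrightarrow\iota^*H\longrightarrow\iota^*\jmath_*\jmath^*H .
\]
Its first map is an element of $\CH^1(\Spec\F_\ell)=0$. So the second map has
an $\iota^*H$-linear retraction. For $G\in\SH(R)$, adjunction, restriction to
the closed point and this retraction define a homomorphism
\[
 \spe\colon[G_\Q,B_w]\longrightarrow[G_{\F_\ell},B_w].
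\]
In this section subscripts denote fibres. The map $\spe$ is natural in $G$
and commutes with $\T$. For a class $\alpha$ defined over $R$, it satisfies
\[
 \spe(\alpha_\Q)=\alpha_{\F_\ell},\qquad
 \spe(\alpha_\Q\boxtimes\alpha')=\alpha_{\F_\ell}\boxtimes\spe(\alpha').
\]
The same construction works with $p$-local coefficients.

\begin{lemma}\label{lem:models}
Let $G$ be $\T^e\MGL$ or $\T^e\kgl$ over $R$, with $e\ge1$. There are a
pointed motivic space $\cZ$ over $R$ and a map $\Sigma^\infty\cZ\to G$ that
induce equivalences $\cZ_k\simeq\Omega^\infty G_k$ for $k=\Q$ and
$k=\F_\ell$.
\end{lemma}
\begin{proof}
Over $R$, the spectrum $\MGL$ is the framed suspension spectrum of the stack
of finite syntomic schemes \cite{EHKSY3}. Likewise $\kgl$ is that of the
stack of vector bundles, compatibly with passage to the fibres
\cite[Theorem~1.1 and proof of Lemma~2.1]{Bachmann}. Take the $e$-fold
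$\PP^1$-suspension of this framed motivic space, and let $\cZ$ be its
underlying pointed space. Forgetting transfers commutes with base change
\cite[Lemma~16]{HoyoisLoc}. Over each fibre the framed space is grouplike,
being a suspension. The recognition principle over perfect fields
\cite[Theorem~3.5.14]{EHKSY1} identifies it with $\Omega^\infty G_k$.
\end{proof}

The classes $c_i(\kappa)$ and $\vartheta_q$, the counit, the reduced diagonal
$\bar\Delta$ of $\cZ$ and the action of $\MGL$ are all defined over $R$. If a
class on $\cZ_\Q$ equals $\alpha\circ\bar\Delta$, its specialization equals
$\spe(\alpha)\circ\bar\Delta$. So $\spe$ preserves decomposability. This
proves Proposition~\ref{prop:cobordism} over $\F_\ell$.

Define $\gamma_{i,j}$ over $\F_\ell$ as the specialization of $\gamma_{i,j}$
over $\Q$. Then $\bc_i(\kappa)-\gamma_{i,j}\circ\varepsilon$ is decomposable,
for the same reason. The vanishing for $i<j$, the identity of
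Proposition~\ref{prop:stable}(b) and the identity of
Proposition~\ref{prop:linear} are all preserved by $\spe$. Thus $(*)$ holds
over $\F_\ell$, and Theorems~\ref{thm:main} and~\ref{thm:filtered} are proved
over every field.

\section{Examples and optimal coefficients}\label{sec:optimal}

For $n=1$, $d=0$ and $s=1$ we have $C=1$, and \eqref{eq:main} says that the
determinant takes direct images to norms. For $n=3$, $d=0$ and $s=2,3$ we
have $C=2$, and the formula reads
\[
 c_{3,s}(f_!x)=f_*\bigl(c_{3,s}(x)-c_{2,s}(x)\,c_1(T_f)\bigr).
\]
The multiplier of \cite{NN} gives twelve times this identity.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
There are a smooth affine $k$-scheme $S$ and a class $\alpha\in K_s(S)$ such
that $\ch(\alpha)=\ch_j(\alpha)\ne0$. If $s=2j-1$, take
$S=\Spec k(\sqrt{-1})$. Here $H^1(\Q(\sqrt{-1}),\Q(j))\ne0$, by Borel's
theorem \cite{Borel} when $j>1$, and rational motivic cohomology injects
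under field extension. If $s=2j-2$, multiply the example for $s-1$ by the
coordinate of $\Gm$.

Fix $i$ with $j\le i\le m$, and let $W$ be a smooth projective variety of
dimension $m-i$. Put
\[
 X=S\times W\times(\PP^1)^{i-j},\qquad Y=S\times(\PP^1)^{n-j}.
\]
Let $f$ be the projection to $S$, followed by the inclusion of
$S\times\mathrm{pt}$. It has relative dimension $d$. Take
$x=\alpha\boxtimes[\mathcal O_{W\times\mathrm{pt}}]$.

The Chern character of $x$ is $\ch_j(\alpha)\boxtimes[W\times\mathrm{pt}]$,
concentrated in weight $i$. Its Chern classes below weight $j$ vanish, by
Lemma~\ref{lem:divisible}(a). We have
$f_!x=\chi(W,\mathcal O_W)\,\alpha\boxtimes[\mathcal O_{\mathrm{pt}}]$. On
$S\times W\times\mathrm{pt}$ the class $T_f$ is stably $T_W$. Comparing the
coefficients of $\ch_j(\alpha)\boxtimes[\mathrm{pt}]$ in the hypothesis gives
\[
 (-1)^{n-1}a\,(n-1)!\,\deg\Td_{m-i}(T_W)
 =(-1)^{i-1}(i-1)!\,\deg P_{m-i}(T_W).
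\]
A Chern polynomial of degree $m-i$ is determined by its values on products of
projective spaces of that dimension. Hence
\[
 P_{m-i}=\pm\frac{a\,(n-1)!}{(i-1)!}\,\Td_{m-i}.
\]
The left side is integral, and $T_{m-i}$ is the exact denominator of
$\Td_{m-i}$. So $(i-1)!\,T_{m-i}$ divides $a\,(n-1)!$. As $i$ was arbitrary,
$C_j(n,m)$ divides $a\,(n-1)!$.
\end{proof}

\subsection{Finite covers}

For a finite \'etale morphism $f$ and $s\ge1$, put
\[
 \delta_f(x)=c_{n,s}(f_!x)-f_*c_{n,s}(x).
\]
The constant $a_{n,s}$ of \cite[Question~7.6]{NN} is the least positive
integer that annihilates all the classes $n\delta_f(x)$ in characteristic
zero. The following is an analogue in higher degree of the covering theorem
of Fulton and MacPherson \cite{FM}.

\begin{corollary}\label{cor:covers}
Put $j=\lfloor s/2\rfloor+1$. The class $\delta_f(x)$ is killed by the
product of the distinct primes dividing $C_j(n,n)/(n-1)!$. For $s=1$ these
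are the primes with $\sigma_p(n-1)\ge p-1$, and in characteristic zero each
of them is necessary. Consequently
\[
 a_{n,1}=\prod_{\substack{\sigma_p(n-1)\ge p-1\\ p\nmid n}}p .
\]
In particular $a_{3,1}=2$.
\end{corollary}
\begin{proof}
Since $T_f=0$, Theorem~\ref{thm:main} shows that $C_j(n,n)/(n-1)!$ kills
$\delta_f(x)$. We check that $p$ kills it $p$-locally. The class $\delta_f$
commutes with \'etale base change and vanishes for split covers. It also
satisfies
\[
 \delta_{gf}(x)=\delta_g(f_!x)+g_*\delta_f(x).
\]
Pullback to a cover of $Y$ of degree prime to $p$ is $p$-locally injective,
so we may assume that the monodromy group of $f$ is a $p$-group. Each
component of $X$ is then a tower of cyclic covers of degree $p$. For one such
cover $f^*\delta_f(x)=0$, and hence $p\,\delta_f(x)=f_*f^*\delta_f(x)=0$.

For $s=1$ we have $C_1(n,n)=T_{n-1}$ and
\[
 v_p\bigl(T_{n-1}/(n-1)!\bigr)=\lfloor\sigma_p(n-1)/(p-1)\rfloor .
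\]
Suppose that this is positive. We use the $\mu_p$-torsor of
\cite[Proposition~7.1]{NN}. Its base $Y_p$ is the complement of the zero
section in $\mathcal O_{\PP^n}(-p)$. The Chow ring of $Y_p$ is
$\Z[v]/(pv,v^{n+1})$, and the direct image of the structure sheaf is
$\bigoplus_{r=0}^{p-1}L^r$ with $c_1(L)=v$. Let $f$ be the base change of
this torsor to $Y_p\times\PP^n\times\Gm$. Write $\eta$ for the hyperplane
class of $\PP^n$ and $t$ for the coordinate of $\Gm$, and take
$x=f^*([\mathcal O(1)]\cdot\{t\})$.

For every $K_0$-class $y$ one has $\bc_{n,1}(y\cdot\{t\})=s_{n-1}(y)\{t\}$.
Indeed this holds rationally, and the corresponding reduced group of
$(\Z\times\BGL)_+\wedge\Gm$ is torsion free. Hence, up to sign, $\delta_f(x)$
is $\{t\}$ times
\[
 \sum_{r=0}^{p-1}(\eta+rv)^{n-1}-p\,\eta^{n-1}
 =-\sum_{\substack{b>0\\ (p-1)\mid b}}\binom{n-1}{b}v^b\eta^{n-1-b}.
\]
Choose $b$ with digit sum $p-1$ whose digits are bounded by those of $n-1$.
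Then $p-1$ divides $b$, and $p\nmid\binom{n-1}{b}$ by Lucas's theorem. So the
displayed class has order $p$. Multiplication by $\{t\}$ is injective, as one
sees by taking the residue at $t=0$. Thus $\delta_f(x)$ has order $p$, and
$n\delta_f(x)$ is nonzero exactly when $p\nmid n$.
\end{proof}

\end{document}
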